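# The dimension spectrum of multiple ergodic averages for arbitrary continuous observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hausdorff dimension of every level set of the averages $\frac1n\sum_{k<n}\Phi(T^kx,T^{2k}x,\dots,T^{\ell k}x)$, for every $\ell$ and every continuous, possibly vector-valued, $\Phi$. The result holds on full shifts, mixing subshifts of finite type and $\beta$-shifts, and it allows variable contraction rates. For the standard metric, the spectrum is the Legendre transform of a pressure, which is a limit of explicit finite expressions. For observables $\varphi(x_k,x_{2k},\dots,x_{\ell k})$ on the full shift, such as $x_kx_{2k}x_{3k}$, we also show that the spectrum is smooth and strictly concave.

## 1. Introduction

Let $A$ be an alphabet with $m\ge2$ letters, let $T$ be the shift on $\Sigma=A^{\{0,1,2,\dots\}}$, and let $X\subset\Sigma$ be a nonempty subshift. Fix $\ell\ge2$. For a continuous map $\Phi$ from $X^\ell$ to a real Banach space $V$, put

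$$\Phi_k(x)=\Phi(T^kx,T^{2k}x,\dots,T^{\ell k}x),\qquad S_n\Phi=\sum_{k=0}^{n-1}\Phi_k,$$

$$E_\Phi(\alpha)=\{x\in X:\ S_n\Phi(x)/n\to\alpha\}.$$

Since $\Phi$ may ignore some variables, this includes averages along $a_1k,\dots,a_jk$ for any positive integers $a_i$. Fan, Liao and Ma [FLM] posed the problem of finding the dimension of such level sets. They singled out the averages of $x_kx_{2k}\cdots x_{\ell k}$ with digits $0,1$.

### Previous results

- Fan, Liao and Ma [FLM] treated $x_kx_{2k}\cdots x_{\ell k}$ with digits $\pm1$, using Riesz products. Kifer [Ki] treated prescribed frequencies of digit tuples when the frequencies have product form.
- Peres and Solomyak [PS], building on [KPS], found the spectrum of $x_kx_{2k}$ with digits $0,1$.
- Fan, Schmeling and Wu [FSW] found the spectrum of $\varphi(x_k,x_{qk},\dots,x_{q^{j}k})$ on the full shift, and proved that the corresponding pressure is analytic. This is the most general result I know. Versions for piecewise linear maps are in [LR] and [FLW].
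- Peres, Schmeling, Seuret and Solomyak [PSSS] found the dimension of $\{x: x_kx_{2k}\cdots x_{\ell k}=0\ \forall k\}$, which corresponds to one endpoint of the spectrum. Affine constraints are treated in [BHLL].

The general problem is explicitly left open in [FSW] and [PSSS]. Their methods split the digits into non-interacting classes, such as $\{x_{i2^j}:j\ge0\}$ for odd $i$. This splitting is generally lost when $\Phi$ depends on two neighbouring digits, or when $X$ is not a full shift.

We remove three restrictions: geometric progressions of times, dependence on a single digit of each argument, and the full shift.

### Setting

Let $L_n$ be the set of words of length $n$ in $X$, let $L=\bigcup_n L_n$, and write $x|n=x_0\cdots x_{n-1}$. The cylinder of a word $w$ is $[w]$. Logarithms are natural, and density means asymptotic density.

Call $D$ a *cut set* for $z\in\Sigma$ if $z_a\cdots z_{b-1}\in L$ whenever $a<b$ and $D\cap(a,b)=\emptyset$. Call $X$ *repairable* if every $z\in\Sigma$ with a cut set of density zero agrees with some point of $X$ outside a set of density zero.

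We say that $X$ has *specification with gap $g$* if for all $v,w\in L$ there is a word $y$ of length $g$ with $vyw\in L$. Full shifts (with $g=0$), mixing subshifts of finite type and mixing sofic shifts have specification. All these subshifts, and all $\beta$-shifts, are repairable by Lemma 4.

Let $u:X\to(0,\infty)$ be continuous. We also regard $u$ as a function on $X^\ell$ depending on the first variable, so $S_nu$ is an ordinary Birkhoff sum. For $w\in L_n$ put $u(w)=\min_{[w]\cap X}S_nu$. Let $\dim_u$ be Hausdorff dimension in the ultrametric $e^{-u(x\wedge y)}$, where $x\wedge y$ is the longest common prefix. The choice $u\equiv\log m$ gives the usual $\dim_H$, and $u\equiv1$ gives Bowen's topological entropy.

For continuous $\varphi:X^\ell\to\mathbb R$, define the *pressure*

$$P(\varphi)=\sup_\mu\ \liminf_{n\to\infty}\frac1n\Big(H_\mu(x|n)+\int S_n\varphi\,d\mu\Big).$$

Here $H$ is Shannon entropy, and $\mu$ ranges over all Borel probability measures on $X$, invariant or not.

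We next define finite approximations to $P$. Let $p_1,\dots,p_r$ be the primes up to $\ell$. For an integer $K\ge2\ell$ put

$$F=\{p_1^{a_1}\cdots p_r^{a_r}:0\le a_j<K\},\qquad q=|F|=K^r,$$

$$F^\circ=\{s\in F:\ is\in F\text{ for }1\le i\le\ell\}.$$

For each $w\in L$ fix a point $\hat w\in X$ beginning with $w$. On the finite set $\Omega_K=\prod_{s\in F}L_s$, with elements $\mathbf w=(w_s)_{s\in F}$, define

$$e_s\Phi(\mathbf w)=\frac1s\sum_{j=0}^{s-1}\Phi\big(T^j\hat w_s,T^{2j}\hat w_{2s},\dots,T^{\ell j}\hat w_{\ell s}\big)\quad(s\in F^\circ),\qquad U_K\Phi=\frac1{|F^\circ|}\sum_{s\in F^\circ}e_s\Phi .$$

Start with the function $qU_K\varphi$ and eliminate the variables $w_s$, in decreasing order of $s$, by the operations

$$f\longmapsto \frac1s\log\sum_{w_s\in L_s}e^{sf}.$$

Call the resulting number $qP_K(\varphi)$.

Finally, let $\operatorname{var}_n\Phi$ be the supremum of $\|\Phi(y)-\Phi(y')\|$ over $\ell$-tuples whose corresponding entries agree in their first $n$ digits.

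### New results

**Theorem 1.** If $X$ is repairable, then $P(\varphi)=\lim_{K\to\infty}P_K(\varphi)$ for every continuous $\varphi$. If $X$ has specification with gap $g$ and $W=\sum_{n\ge0}\operatorname{var}_n\varphi<\infty$, then

$$|P(\varphi)-P_K(\varphi)|\le\frac{\ell}{K}\big(3W+g\log m+g\ell^2W\big).$$

**Theorem 2 (main theorem).** Let $X$ be repairable, and let $\Phi:X^\ell\to V$ and $u:X\to(0,\infty)$ be continuous. For $\alpha\in V$ and $c\in\mathbb R$ put

$$f_\alpha(c)=\inf_{t\in V^*}\big(P(t\circ\Phi-cu)-t(\alpha)\big).$$

Then $E_\Phi(\alpha)\neq\emptyset$ if and only if $f_\alpha(0)>-\infty$, and these $\alpha$ form a nonempty compact convex set. For every such $\alpha$, including boundary points, $\dim_uE_\Phi(\alpha)$ is the unique zero of $f_\alpha$. In particular,

$$\boxed{\ \dim_HE_\Phi(\alpha)=\frac1{\log m}\,\inf_{t\in V^*}\big(P(t\circ\Phi)-t(\alpha)\big).\ }$$

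This function of $\alpha$ is concave and upper semicontinuous.

Here are three consequences.

1. Taking $\Phi$ to be a vector of indicator functions solves Kifer's frequency problem at positions $k,2k,\dots,\ell k$, without the product assumption.
2. For a $C^{1+\varepsilon}$ cookie-cutter map $f$, take $u$ to be $\log|f'|$ in symbolic coordinates. Bounded distortion makes the coding map bi-Lipschitz for the metric above. So Theorem 2 gives the Euclidean dimension spectrum for nonlinear cookie-cutters.
3. Let $\omega$ be a probability measure on $X^\ell$. If nonempty, the set of $x$ with $\frac1n\sum_{k<n}\delta_{(T^kx,\dots,T^{\ell k}x)}\to\omega$ has Bowen entropy $\inf_\varphi(P(\varphi)-\int\varphi\,d\omega)$. To see this, take the Hilbert-space-valued map $\Phi=(2^{-i}\varphi^{(i)})_{i\ge1}$, with $(\varphi^{(i)})$ dense in the unit ball of $C(X^\ell)$.

For observables of single digits we obtain a faster formula and more regularity. Let $\Gamma=\{s_1<s_2<\cdots\}$ be the set of positive integers with no prime factor above $\ell$, and let $\gamma=\prod_{j\le r}(1-1/p_j)$. Given $\varphi:A^\ell\to\mathbb R$, define functions of $y\in A^\Gamma$ by

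$$\psi_i(y)=\begin{cases}\ell\,\varphi(y_s,y_{2s},\dots,y_{\ell s})&\text{if } s_i=\ell s\text{ for an integer }s,\\0&\text{otherwise.}\end{cases}$$

For $n\ge1$ and $t\in\mathbb R$, put $v_{n+1}=0$ and

$$v_i=\frac1{s_i}\log\sum_{y_{s_i}\in A}\exp(t\psi_i+s_iv_{i+1})\quad(i=n,\dots,1),\qquad \Pi_n(t)=\gamma v_1. \tag{1}$$

Thus $v_i$ depends on $t$ and on $y_{s_1},\dots,y_{s_{i-1}}$.

**Theorem 3.** Let $X=\Sigma$. Let $\varphi:A^\ell\to\mathbb R$ be nonconstant, viewed as a function of the initial digits of $\ell$ points, and put $\Pi(t)=P(t\varphi)$. Then

$$|\Pi(t)-\Pi_n(t)|\le\gamma\big(\log m+\ell|t|\,\|\varphi\|_\infty\big)\sum_{i>n}\frac1{s_i}. \tag{2}$$

The function $\Pi$ is $C^\infty$ and $\Pi''>0$. The possible limits of $\frac1n\sum_{k<n}\varphi(x_k,\dots,x_{\ell k})$ form the interval $[\Pi'(-\infty),\Pi'(+\infty)]$. In its interior the spectrum is $C^\infty$ and strictly concave, and

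$$\dim_HE_\varphi(\Pi'(t))=\frac{\Pi(t)-t\,\Pi'(t)}{\log m}.$$

For $x_kx_{2k}\cdots x_{\ell k}$ with digits $0,1$, the interval is $[0,1]$, and Theorems 2 and 3 answer the question of [FLM] for every $\ell$. As in [PSSS], the answer is a convergent recursion rather than a closed form. I do not claim that $\Pi$ is analytic in this generality.

### Method and credit

The proof rests on two constructions. The first packs almost all integers by *tiles* $\bigcup_{s\in F}[sb,sb+s)$. The interactions within a tile do not depend on $b$, and those between tiles have small density. The second passes from one packing to a better one so gradually that nothing is lost at any scale.

Nested partition functions and averaging over scales appear in [KPS, PS, PSSS, FSW]. The packing is an arithmetic analogue of Rokhlin's lemma (compare [OW]), built from the functions $n^{i\theta}$ familiar in multiplicative number theory. Allowing errors of density zero follows Pfister and Sullivan [PfS]. The Banach-valued formulation follows the case $\ell=1$ in [FLP].

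## 2. Preliminaries

**Lemma 4.** Suppose $X$ has specification with gap $g$, and $D$ is a cut set for $z$. Then some $x\in X$ agrees with $z$ outside $D'=\bigcup_{i=1}^g(D-i)$. Hence $X$ is repairable. Every $\beta$-shift is also repairable.

*Proof.* If $g=0$, take $x=z$. Otherwise, finite intervals disjoint from $D'$ carry words of $L$, and the maximal intervals disjoint from $D'$ are separated by at least $g$ places. Specification lets us extend words in both directions and fill any gap of length at least $g$. Compactness then gives $x$. Choosing the lexicographically least such $x$ makes it a Borel function of $z$ for fixed $D$.

A $\beta$-shift consists of the sequences all of whose shifts are lexicographically at most a fixed sequence, whose first digit is nonzero. Enlarge $D$ to an infinite set of density zero, and cut $z$ into words at $D$. In each word, lower the last nonzero digit, if there is one. The resulting sequence satisfies the lexicographic condition, and we made at most one change per word. ∎

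**Extension to $\Sigma$.** Send each $z\notin X$ to $\hat w$, where $w$ is its longest prefix in $L$ (possibly empty), and fix the points of $X$. This retraction preserves agreement in the first $n$ digits. Composing with it, we extend every observable to $\Sigma^\ell$ without changing its supremum norm or its variations.

If two sequences agree outside a set of density zero, their sums $S_n\Phi$ differ by $o(n)$. This follows from uniform continuity, because the preimage of a set of density zero under $k\mapsto ik+a$ has density zero.

**The finite variational principle.** For a probability measure $\nu$ on $\Omega_K$, put

$$h_K(\nu)=\frac1q\sum_{s\in F}\frac1s\,H_\nu\big(w_s\mid w_{s'}:s'<s\big)\in[0,\log m].$$

This is continuous and concave in $\nu$, since conditional entropy is. For a function $f$ on a finite set, Gibbs' inequality gives

$$\frac1s\log\sum e^{sf}=\max_{\pi}\Big(\frac1sH(\pi)+\int f\,d\pi\Big), \tag{3}$$

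where the maximum is over probability vectors. Applying (3) to each conditional distribution in turn, we get

$$P_K(\varphi)=\max_\nu\Big(h_K(\nu)+\int U_K\varphi\,d\nu\Big). \tag{4}$$

Both $P_K$ and $P$ are monotone and commute with adding constants. They are therefore 1-Lipschitz in the supremum norm.

**Tiles.** We have

$$|F^\circ|\ge\Big(1-\frac\ell K\Big)q,\qquad \sum_{s\in F}\frac1s\le\frac1\gamma\le\prod_{j=2}^{\ell}\frac j{j-1}=\ell. \tag{5}$$

For the first inequality, an element of $F\setminus F^\circ$ has $a_j\ge K-\lfloor\log_{p_j}\ell\rfloor$ for some $j$. The sum $\sum_j\lfloor\log_{p_j}\ell\rfloor$ counts the prime powers in $[2,\ell]$, so it is less than $\ell$.

Let $I(s,b)$ be the integer interval $[sb,sb+s)$. If $b\ge M:=\max F$, then $s(b+1)\le(s+1)b$ for $s\in F$. So the intervals $I(s,b)$, $s\in F$, are disjoint and occur in increasing order of $s$.

Suppose $z\in\Sigma$ carries the word $w_s\in L_s$ on $I(s,b)$ for each $s\in F$. For $s\in F^\circ$, $0\le j<s$ and $1\le i\le\ell$, the points $T^{i(sb+j)}z$ and $T^{ij}\hat w_{is}$ agree in their first $i(s-j)\ge s-j$ digits. Hence

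$$\Big\|\frac1s\sum_{k\in I(s,b)}\Phi_k(z)-e_s\Phi(\mathbf w)\Big\|\le\sigma_s:=\frac1s\sum_{n=1}^s\operatorname{var}_n\Phi. \tag{6}$$

Put $\eta_K(\Phi)=|F^\circ|^{-1}\sum_{s\in F^\circ}\sigma_s$. Since $\sigma_s\to0$ as $s\to\infty$, and $|F^\circ|\to\infty$, we have $\eta_K(\Phi)\to0$. If the variations have finite sum $W$, then (5) gives $\eta_K\le2\ell W/K$.

## 3. Upper bounds

We use the following consequence of partial summation. For every bounded real sequence $(c_k)$,

$$\liminf_{n}\frac1n\sum_{k<n}c_k\le\liminf_{N}\frac1{\log N}\sum_{k=1}^N\frac{c_k}k. \tag{7}$$

**Lemma 5.** $P(\varphi)\le P_K(\varphi)+\eta_K(\varphi)$.

*Proof.* Fix $\mu$ on $X$, and put $\bar h_k=H_\mu(x_k\mid x_0,\dots,x_{k-1})$ and $\bar\varphi_k=\int\varphi_k\,d\mu$. For $b\ge M$, apply (4) to the joint law of the words that $x$ carries on the intervals $I(s,b)$. Conditioning on all earlier digits can only decrease entropy. Together with (6), this gives

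$$\frac1q\sum_{s\in F}\frac1s\sum_{k\in I(s,b)}\bar h_k+\frac1{|F^\circ|}\sum_{s\in F^\circ}\frac1s\sum_{k\in I(s,b)}\bar\varphi_k\le P_K(\varphi)+\eta_K(\varphi). \tag{8}$$

For fixed $s$ and $k\in I(s,b)$, we have $1/(sb)=1/k+O(k^{-2})$. So for any bounded sequence $(c_k)$,

$$\sum_{b=M}^N\frac1{sb}\sum_{k\in I(s,b)}c_k=\sum_{k=1}^N\frac{c_k}k+O(1).$$

Dividing (8) by $b$ and summing therefore yields

$$\sum_{k=1}^N\frac{\bar h_k+\bar\varphi_k}{k}\le\big(P_K(\varphi)+\eta_K(\varphi)\big)\log N+O(1).$$

Now use (7) and $H_\mu(x|n)=\sum_{k<n}\bar h_k$. ∎

**Lemma 6.** If $E_\Phi(\alpha)\ne\emptyset$ and $c=\dim_uE_\Phi(\alpha)$, then $f_\alpha(c)\ge0$.

*Proof.* Fix $t\in V^*$ and put $\varphi=t\circ\Phi-t(\alpha)$. We must show $P(\varphi-cu)\ge0$. If $c=0$, use a point mass in $E_\Phi(\alpha)$.

Otherwise take $0<c'<c$ and $\delta>0$. The compact sets

$$Z_N=\{x\in X:\ S_n\varphi(x)\ge-\delta n\text{ for all }n\ge N\}$$

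cover $E_\Phi(\alpha)$, so one of them has dimension greater than $c'$. Frostman's lemma [Ma, Theorem 8.17] says that a compact metric space of positive $c'$-dimensional Hausdorff measure carries a probability measure with $\mu(Y)\le C(\operatorname{diam}Y)^{c'}$ for all Borel sets $Y$.

For such a measure on $Z_N$ we have $\mu[w]\le Ce^{-c'u(w)}$. By uniform continuity of $u$,

$$H_\mu(x|n)\ge c'\int S_nu\,d\mu-o(n).$$

Hence $P(\varphi-c'u)\ge-\delta$. Let $\delta\to0$ and $c'\to c$. ∎

## 4. Packing the integers by tiles

Write $\{y\}$ for the fractional part of $y$, and $\langle y\rangle$ for its distance to $\mathbb Z$. The numbers $\log p_j$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, the vector $(\theta\log p_j)_{j\le r}$ enters every nonempty open subset of $(\mathbb R/\mathbb Z)^r$ for arbitrarily large real $\theta$.

**Lemma 7.** For each $K$ and $\delta\in(0,1)$, there is a set $B$ of integers $b\ge M$ such that:

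- the intervals $I(s,b)$, for $s\in F$ and $b\in B$, are pairwise disjoint;
- the lower and upper densities of $B$ lie in $[(1-\delta)/q,\,1/q]$.

*Proof.* The map $\iota(p_1^{a_1}\cdots p_r^{a_r})=\sum_ja_jK^{-j}$ is a bijection from $F$ onto $\{0,1/q,\dots,(q-1)/q\}$. Choose a large $\theta$ with

$$\langle\theta\log s-\iota(s)\rangle<\frac{\delta}{8q}\quad\text{for all }s\in F.$$

Put $\beta=(1-\delta/2)/q$ and

$$B=\big\{b\ge\max(M,8q\theta/\delta):\ \{\theta\log b\}<\beta\big\}.$$

If $b\in B$ and $k\in I(s,b)$, then $0\le\theta\log(k/(sb))\le\theta/b\le\delta/(8q)$. So, modulo 1,

$$\theta\log k\in\iota(s)+\Big(-\frac\delta{8q},\ \beta+\frac\delta{4q}\Big).$$

These arcs have length less than $1/q$, so they are disjoint for distinct $s$. Intervals with the same $s$ and distinct $b$ are clearly disjoint.

The real set $\{y\ge1:\{\theta\log y\}<\beta\}$ occupies a proportion between $\beta e^{-1/\theta}$ and $\beta$ of each interval $[e^{j/\theta},e^{(j+1)/\theta})$. It has $O_\theta(\log N)$ components below $N$, so counting integers instead of length introduces an error $o(N)$. Thus the lower and upper densities of $B$ lie in $[\beta e^{-2/\theta},\beta e^{1/\theta}]$. This suffices when $\theta$ is large. ∎

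**Lemma 8.** Let $\Psi$ be a continuous Banach-valued observable, let $\nu$ be a probability measure on $\Omega_K$, and let $\delta\in(0,1)$. There is a random sequence $z\in\Sigma$, with law $\mu$, such that almost surely:

1. a fixed, nonrandom set of upper density at most $\delta+\ell/K$ is a cut set for $z$;
2. $\limsup_n\big\|\frac1nS_n\Psi(z)-\int U_K\Psi\,d\nu\big\|\le\eta_K(\Psi)+2\|\Psi\|_\infty(\delta+\ell/K)$;
3. $\limsup_n\big|-\frac1n\log\mu[z|n]-h_K(\nu)\big|\le\delta\log m$.

*Proof.* Take $B$ from Lemma 7, and let $\mathbf w^b$, $b\in B$, be independent with law $\nu$. Write $w^b_s$ on the block $I(s,b)$. Put a fixed letter of $L_1$ in all uncovered positions. Define

$$d_s(n)=\frac sn\,\#\{b\in B:\ I(s,b)\subset[0,n)\}.$$

All limit points of $d_s(n)$ lie in $[(1-\delta)/q,1/q]$.

The uncovered positions and the left endpoints of the blocks form a cut set. By (5), its upper density is at most $\delta+q^{-1}\sum_{s\in F}1/s\le\delta+\ell/K$. This proves 1.

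By (6) and the strong law of large numbers, the blocks with $s\in F^\circ$ contribute to $S_n\Psi(z)/n$ the amount

$$\sum_{s\in F^\circ}d_s(n)\int e_s\Psi\,d\nu,$$

up to an error of norm at most $\eta_K(\Psi)+o(1)$. The remaining positions have proportion

$$1-\sum_{s\in F^\circ}d_s(n)\le\delta+\ell/K+o(1).$$

Since $d_s(n)\le1/|F^\circ|+o(1)$, the same bound holds for $\sum_{s\in F^\circ}\big|d_s(n)-1/|F^\circ|\big|$. This proves 2.

Suppose that no block contains both $n-1$ and $n$. The blocks of each tile occur in increasing order of $s$, so

$$-\log\mu[z|n]=\sum_{s\in F}\ \sum_{b\in B:\ I(s,b)\subset[0,n)}-\log\nu\big(w^b_s\mid w^b_{s'}:s'<s\big).$$

By the strong law, this equals

$$n\sum_{s\in F}d_s(n)\,\frac1sH_\nu(w_s\mid w_{s'}:s'<s)+o(n).$$

Each normalized entropy lies in $[0,\log m]$, which gives 3 along these $n$. They have bounded gaps, and $-\log\mu[z|n]$ is monotone in $n$. So 3 holds along all $n$. ∎

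## 5. From approximate to exact limits

Fix a continuous Banach-valued observable $\Psi$, a vector $\alpha$ and a number $h\ge0$. Call a random sequence $z\in\Sigma$ with law $\mu$ an *$\varepsilon$-model* for $(\alpha,h)$ if, almost surely, it has a fixed nonrandom cut set of upper density at most $\varepsilon$ and

$$\limsup_n\Big\|\frac{S_n\Psi(z)}n-\alpha\Big\|\le\varepsilon,\qquad\limsup_n\Big|\frac{-\log\mu[z|n]}n-h\Big|\le\varepsilon .$$

For ordinary Birkhoff averages, one would concatenate better and better models. That fails here, because a switch at position $n$ disturbs every term with $n/\ell<k<n$. We instead switch gradually, along sets that are almost invariant under both translation and multiplication.

**Lemma 9.** Suppose $(\alpha,h)$ has an $\varepsilon$-model for every $\varepsilon>0$. Then there is a random sequence $z$, with law $\mu$, which almost surely has a cut set of density zero and satisfies

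$$\frac{S_n\Psi(z)}n\to\alpha,\qquad\liminf_n\frac{-\log\mu[z|n]}n\ge h .$$

*Proof.* **Step 1: construction.** By Kronecker's theorem, choose $1\le\theta_1\le\theta_2\le\cdots$ with $\langle\theta_j\log i\rangle\le1/j$ for $1\le i\le\ell$. Put $\varepsilon_j=1/(j\theta_j)$. Take independent $\varepsilon_j$-models $z^j$, with laws $\mu_j$ and cut sets $D_j$. Put

$$I^j_k=-\log\mu_j(z^j_k\mid z^j_0,\dots,z^j_{k-1})\ge0.$$

Choose $N_j$ so that, with probability at least $1-2^{-j}$,

$$\Big\|\sum_{k<n}c^j_k\Big\|\le2\varepsilon_jn\quad\text{for all }n\ge N_j \tag{9}$$

holds for each of the three sequences

$$c^j_k=\Psi_k(z^j)-\alpha,\qquad c^j_k=I^j_k-h,\qquad c^j_k=\mathbf 1_{D_j}(k).$$

By the Borel–Cantelli lemma, almost surely (9) holds for all large $j$.

Choose real numbers $y_j\ge1$ with

$$y_{j+1}\ge y_j+j+1,\qquad e^{y_j}\ge\max(N_{j+1},\,j\theta_j).$$

Let $\rho_j(y)=(y-y_j)/(y_{j+1}-y_j)$. Define $\mathcal J(y)=1$ for $y<y_1$, and for $y\in[y_j,y_{j+1})$ define

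$$\mathcal J(y)=\begin{cases}j+1&\text{if }\{\theta_jy\}<\rho_j(y),\\ j&\text{otherwise.}\end{cases}$$

Put $J(0)=1$, $J(k)=\mathcal J(\log k)$ for $k\ge1$, and

$$z_k=z_k^{J(k)}.$$

Inside $(y_j,y_{j+1})$, the function $\mathcal J$ can jump only where one of the affine functions

$$\theta_jy,\qquad\theta_jy-\rho_j(y) \tag{10}$$

is an integer. Both have slope in $[1/2,\theta_j]$.

**Step 2: sums over $\{J=j\}$.** Let $j\ge2$. The set $\{\mathcal J=j\}$ lies in $[y_{j-1},y_{j+1})$. It has $O(\theta_j)$ boundary points in each unit interval, with an absolute implied constant.

Decompose $\{k<n:J(k)=j\}$ into maximal integer intervals $[a,b)$. All their endpoints are at least $N_j$. For each endpoint $k\ne n$, the interval $[\log(k-1),\log k]$ contains a boundary point of $\{\mathcal J=j\}$. So there are $O(\theta_j)$ endpoints in each range $(ne^{-i-1},ne^{-i}]$, $i\ge0$, and the sum of all endpoints is $O(\theta_jn)$.

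Applying (9) at each endpoint gives, almost surely, for all large $j$ and all $n$,

$$\Big\|\sum_{k<n,\ J(k)=j}c^j_k\Big\|=O(\varepsilon_j\theta_jn)=O(n/j).$$

If $\log n\in[y_j,y_{j+1})$, then $J(k)\in\{j-1,j,j+1\}$ for all $k<n$, with at most $1+e^{y_{j-1}}\le1+e^{-j}n$ exceptions. The first and third sequences $c^j_k$ are uniformly bounded, and the second is at least $-h$. Therefore, almost surely,

$$\frac1n\sum_{k<n}\Psi_k(z^{J(k)})\to\alpha,\qquad\liminf_n\frac1n\sum_{k<n}I^{J(k)}_k\ge h, \tag{11}$$

and the set $\{k:k\in D_{J(k)}\}$ has density zero.

**Step 3: almost invariance.** We claim that for fixed $1\le i\le\ell$ and $a\ge0$,

$$J(ik+a)=J(k)\quad\text{outside a set of $k$ of density zero.} \tag{12}$$

Put $\Delta=\log(\ell+a)$ and $C=1+a+\Delta$. Call $k$ *bad* if $\log k\in[y_j,y_{j+1})$ and one of the functions (10), evaluated at $\log k$, is within $C/j$ of an integer.

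In $[y,y+1]\cap[y_j,y_{j+1})$, this condition defines $O(\theta_j)$ intervals of total length $O(C/j)$. These account for $O(Ce^y/j+\theta_j)$ bad integers. That is $O(Ce^y/j)$, because $j\theta_j\le e^{y_j}\le e^{y+1}$ when the intersection is nonempty. So the bad integers have density zero.

Let $k$ be large, with $\log k\in[y_j,y_{j+1})$, and suppose that neither $k$ nor $k'=ik+a$ is bad. We have

$$0\le\log k'-\log k\le\Delta,\qquad\big\langle\theta_j(\log k'-\log k)\big\rangle\le\frac1j+\frac{a\theta_j}k\le\frac{1+a}j.$$

Suppose first that $\log k'<y_{j+1}$. The number $\{\theta_j\log k\}$ is more than $C/j$ away from $0$, $1$ and $\rho_j(\log k)$. On passing to $k'$, it moves by at most $(1+a)/j$, while $\rho_j$ moves by at most $\Delta/j$. Hence $J(k')=J(k)$.

Suppose instead that $\log k'\ge y_{j+1}$. Since $j$ is large, $\log k'<y_{j+2}$. Also

$$\rho_j(\log k)\ge1-\Delta/j,\qquad\rho_{j+1}(\log k')\le\Delta/(j+1).$$

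Neither integer is bad, so $J(k)=j+1=J(k')$. This proves (12).

By (12) and uniform continuity,

$$\frac1n\sum_{k<n}\big\|\Psi_k(z)-\Psi_k(z^{J(k)})\big\|\to0.$$

Thus (11) gives $S_n\Psi(z)/n\to\alpha$. Moreover,

$$\{k:k\in D_{J(k)}\}\cup\{k\ge1:J(k)\ne J(k-1)\}$$

is a cut set for $z$, and it has density zero.

**Step 4: entropy.** Put

$$Y_n=\mu[z|n]\exp\Big(\sum_{k<n}I_k^{J(k)}\Big).$$

We show that $\mathbb EY_n\le1$. Fix $j$, let $G=\{k<n:J(k)=j\}$, and let $\mu_j^G$ be the marginal of $\mu_j$ on $A^G$. On null pasts, choose the conditional distributions of $\mu_j$ to be arbitrary probability vectors. Then

$$\mathbb E\Big[\mu^G_j(z^j|_G)\exp\sum_{k\in G}I^j_k\Big]\le\sum_{w\in A^n}\mu^G_j(w|_G)\prod_{k<n,\ k\notin G}\mu_j(w_k\mid w_0,\dots,w_{k-1})=1.$$

For the equality, fix $w|_G$ and sum over the other letters in decreasing order of index; the product sums to 1. By independence, $\mathbb EY_n$ is the product of these expectations over $j$, so it is at most 1.

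Markov's inequality and Borel–Cantelli now give $Y_n\le n^2$ for all large $n$, almost surely. Together with (11), this proves the last assertion. ∎

**Proposition 10.** Let $X$ be repairable. Suppose that $K_j\to\infty$ and that probability measures $\nu_j$ on $\Omega_{K_j}$ satisfy

$$\int U_{K_j}\Phi\,d\nu_j\to\alpha,\qquad\int U_{K_j}u\,d\nu_j\to\lambda,\qquad h_{K_j}(\nu_j)\to h.$$

Then $E_\Phi(\alpha)\neq\emptyset$ and $\dim_uE_\Phi(\alpha)\ge h/\lambda$.

*Proof.* Note that $\lambda\ge\min u>0$. For $\Psi=(\Phi,u)$, Lemma 8 provides $\varepsilon$-models for $((\alpha,\lambda),h)$ for every $\varepsilon>0$. Let $z$ and $\mu$ be given by Lemma 9. Almost every $z$ agrees with some $x(z)\in X$ outside a set of density zero. Then $x(z)\in E_\Phi(\alpha)$ and $S_nu(x(z))/n\to\lambda$. In particular, the level set is nonempty.

We may assume $h>0$. Fix $0<c<h/\lambda$. For $\delta<1/2$, a Hamming ball of radius $\delta n$ in $A^n$ has at most $e^{\kappa(\delta)n}$ elements, where $\kappa(\delta)\to0$ as $\delta\to0$. Choose $\delta>0$ with

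$$h-\delta-\kappa(\delta)\ge c(\lambda+\delta).$$

There are an integer $N$ and a set $Z$ of positive outer measure $\mu^*(Z)$ such that, for all $z\in Z$ and $n\ge N$:

- $\mu[z|n]\le e^{-(h-\delta)n}$;
- $z|n$ and $x(z)|n$ differ in at most $\delta n$ places;
- $u(x(z)|n)\le(\lambda+\delta)n$.

Let $w\in L_n$ with $n\ge N$. If $Z_w=\{z\in Z:x(z)\in[w]\}$ is nonempty, then

$$\mu^*(Z_w)\le e^{\kappa(\delta)n-(h-\delta)n}\le e^{-c\,u(w)}.$$

So every cover of $E_\Phi(\alpha)$ by cylinders $[w]$ of length at least $N$ satisfies $\sum e^{-cu(w)}\ge\mu^*(Z)>0$. Cylinder covers compute $\dim_u$, since a set with at least two points lies in a cylinder $[w]$ with $e^{-u(w)}$ equal to the diameter of the set. Hence $\dim_uE_\Phi(\alpha)\ge c$. ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Lemma 5 gives $P(\varphi)\le\liminf_KP_K(\varphi)$.

For the other direction, take maximizers $\nu_K$ in (4). Pass to a subsequence along which

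$$\int U_K\varphi\,d\nu_K\to a,\qquad h_K(\nu_K)\to h,\qquad a+h=\limsup_KP_K(\varphi).$$

Take $u\equiv1$. Proposition 10 shows that $E_\varphi(a)$ is nonempty and has $u$-dimension at least $h$. Lemma 6, with $t=1$, then gives $P(\varphi)\ge a+h$. So $P_K(\varphi)\to P(\varphi)$.

For the quantitative statement, subtract a constant so that $\|\varphi\|_\infty\le W/2$. The upper estimate on $P$ follows from Lemma 5 and $\eta_K\le2\ell W/K$.

For the lower estimate, apply Lemma 8 to $\nu_K$. Repair the resulting $z$ to a random point $x\in X$ by Lemma 4. The changes lie in a nonrandom set $D'$ of upper density at most $d=g(\delta+\ell/K)$. The word $z|n$ is determined by $x|n$ and the letters of $z$ on $D'\cap[0,n)$. By Lemma 8 and Fatou's lemma,

$$\liminf_n\frac1nH(x|n)\ge h_K(\nu_K)-(\delta+d)\log m.$$

Let $a(k)$ be the least $a\ge0$ such that $ik+a\in D'$ for some $1\le i\le\ell$, with $a(k)=\infty$ if there is none. Then $|\varphi_k(x)-\varphi_k(z)|\le\operatorname{var}_{a(k)}\varphi$, where $\operatorname{var}_\infty\varphi=0$. For each finite $a$, the set $\{k:a(k)=a\}$ has upper density at most $\ell^2d$. Since $\operatorname{var}_a\varphi\downarrow0$, it follows that

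$$\limsup_n\frac1n|S_n\varphi(x)-S_n\varphi(z)|\le\ell^2dW.$$

Use the law of $x$ in the definition of $P$, apply Lemma 8 and Fatou's lemma again, and let $\delta\to0$. This gives

$$P(\varphi)\ge P_K(\varphi)-\frac{2\ell W}K-\frac{\ell W}K-\frac{g\ell}K(\log m+\ell^2W).\qquad∎$$

*Proof of Theorem 2.* For $c<c'$, monotonicity of $P$ gives

$$f_\alpha(c)-(c'-c)\max u\le f_\alpha(c')\le f_\alpha(c)-(c'-c)\min u.$$

So either $f_\alpha\equiv-\infty$, or $f_\alpha$ is finite, continuous and strictly decreasing, with a unique zero. If $E_\Phi(\alpha)\neq\emptyset$, Lemma 6 shows that the second case holds and that $\dim_uE_\Phi(\alpha)$ is at most this zero.

Conversely, suppose $f_\alpha(c)=0$, and fix an integer $R\ge1$. The family

$$\{t\circ\Phi-t(\alpha)-cu:\ \|t\|\le R\}$$

is bounded and equicontinuous, and $P\ge0$ on it. The functionals $P_K$ are 1-Lipschitz and converge pointwise to $P$. By Arzelà–Ascoli, they converge uniformly on this family. Choose $K=K(R)\ge R$ so that $P_K\ge-1/R$ on it.

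Consider the function

$$(\nu,t)\longmapsto h_K(\nu)-c\int U_Ku\,d\nu+t\Big(\int U_K\Phi\,d\nu-\alpha\Big).$$

It is concave and continuous in $\nu$ on a simplex. It is affine and weak\* continuous in $t$ on the weak\* compact ball $\|t\|\le R$. By the minimax theorem [Si], we may interchange $\min_t$ and $\max_\nu$. Using (4), we obtain $\nu_R$ with

$$h_K(\nu_R)-c\int U_Ku\,d\nu_R-R\,\Big\|\int U_K\Phi\,d\nu_R-\alpha\Big\|\ge-\frac1R.$$

The first two terms are bounded independently of $R$, so $\int U_K\Phi\,d\nu_R\to\alpha$ as $R\to\infty$. Along a subsequence, $h_K(\nu_R)\to h$ and $\int U_Ku\,d\nu_R\to\lambda$, with $h\ge c\lambda$. Proposition 10 gives $E_\Phi(\alpha)\neq\emptyset$ and $\dim_uE_\Phi(\alpha)\ge c$.

The set of attained values $\alpha$ is therefore $\{\alpha:f_\alpha(0)\ge0\}$, which is closed and convex. It lies in the closed convex hull of $\Phi(X^\ell)$, which is compact. It is nonempty, because any sequence of measures $\nu_K$ has a subsequence to which Proposition 10 applies.

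Finally, for $u\equiv\log m$ we have $f_\alpha(c)=f_\alpha(0)-c\log m$, which gives the boxed formula. An infimum of continuous affine functions is concave and upper semicontinuous. ∎

## 7. Proof of Theorem 3

**The approximation (2).** Put

$$\Lambda_n(y)=\sum_{i\le n}\frac{\psi_i(y)}{s_i}=\sum_{s\in\Gamma,\ \ell s\le s_n}\frac1s\,\varphi(y_s,\dots,y_{\ell s}),\qquad\tau_n=\sum_{i>n}\frac1{s_i}.$$

By (1) and (3),

$$\frac{\Pi_n(t)}\gamma=\max_\nu\Big(\sum_{i\le n}\frac1{s_i}H_\nu(y_{s_i}\mid y_{s_1},\dots,y_{s_{i-1}})+t\int\Lambda_n\,d\nu\Big). \tag{13}$$

Let $Q$ be the set of positive integers coprime to $\ell!$. The sets $sQ$, $s\in\Gamma$, partition the positive integers, and $sQ$ is periodic with density $\gamma/s$. The union of those with $s>s_n$ is the complement of finitely many of them, so it is periodic with density $\gamma\tau_n$. Likewise, the union of those with $\ell s>s_n$ is periodic with density at most $\gamma\ell\tau_n$.

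For the lower bound, we use the product construction of [KPS, PSSS]. Place independent copies of a maximizer of (13) on the sets $\{bs_1,\dots,bs_n\}$, $b\in Q$, and put a fixed letter elsewhere. Inserting this measure in the definition of $P$ gives

$$\Pi(t)\ge\Pi_n(t)-\gamma\ell\tau_n|t|\,\|\varphi\|_\infty.$$

For the upper bound, take any $\mu$, and define $\bar h_k$ and $\bar\varphi_k$ as in Lemma 5. For $b\in Q$, apply (13) to the law of $(x_{bs_i})_{i\le n}$. This gives

$$\sum_{s\in\Gamma,\ s\le s_n}\frac{\bar h_{bs}}s+t\sum_{s\in\Gamma,\ \ell s\le s_n}\frac{\bar\varphi_{bs}}s\le\frac{\Pi_n(t)}\gamma.$$

Divide by $b$ and sum over $b\in Q\cap[1,N]$. Bounding the omitted terms by means of the densities above, we get

$$\sum_{k=1}^N\frac{\bar h_k+t\bar\varphi_k}k\le\Big(\Pi_n(t)+\gamma\tau_n\big(\log m+\ell|t|\,\|\varphi\|_\infty\big)\Big)\log N+O(1).$$

Now (7) completes the proof of (2).

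**Smoothness.** Put $G_i=t\psi_i+s_iv_{i+1}$. Let $\nu_n$ be the law under which $y_{s_i}$, given the earlier digits, has distribution proportional to $e^{G_i}$. Write $\mathbb E_i$ for conditional expectation given $y_{s_1},\dots,y_{s_{i-1}}$. Differentiating (1) $k$ times in $t$ gives

$$v_i^{(k)}=\mathbb E_i\,v_{i+1}^{(k)}+s_i^{-1}B_{i,k}. \tag{14}$$

Here $B_{i,1}=\mathbb E_i\psi_i$, and $B_{i,2}$ is the conditional variance of $G_i'$. For every $k\ge2$, the chain rule expresses $B_{i,k}$ as a universal linear combination of products of conditional expectations of monomials in $G_i',\dots,G_i^{(k-1)}$. Each product contains at most $k$ of these derivatives.

We claim that for every $k\ge1$ and $\varepsilon\in(0,1)$,

$$|v_i^{(k)}|\le C_{k,\varepsilon}\,s_i^{-1+\varepsilon}, \tag{15}$$

uniformly in $n$, $i$, $t$ and $y$. Assume this for all orders below $k$, with $\varepsilon/(2k)$ in place of $\varepsilon$. Then $|G_i^{(j)}|\le Cs_i^{\varepsilon/(2k)}$ for $1\le j<k$, so $|B_{i,k}|\le C's_i^{\varepsilon/2}$. For $k=1$ this last bound is immediate. Iterating (14),

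$$|v_i^{(k)}|\le C'\sum_{j\ge i}s_j^{-1+\varepsilon/2}\le C's_i^{-1+\varepsilon}\sum_{s\in\Gamma}s^{-\varepsilon/2}.$$

The last sum equals $\prod_{j\le r}(1-p_j^{-\varepsilon/2})^{-1}<\infty$. This proves (15).

Thus each derivative of $\Pi_n$ is bounded uniformly in $n$. By (2) and Arzelà–Ascoli, $\Pi$ is $C^\infty$ and $\Pi_n^{(k)}\to\Pi^{(k)}$ locally uniformly.

**Strict convexity.** Fix $t$. By (14) with $k=1$,

$$\frac{G_i'}{s_i}=\mathbb E_{i+1}\Lambda_n-\sum_{j<i}\frac{\psi_j}{s_j}.$$

Then (14) with $k=2$ and the orthogonality of martingale differences give

$$v_1''=\sum_{i\le n}s_i\,\mathbb E\big[(\mathbb E_{i+1}\Lambda_n-\mathbb E_i\Lambda_n)^2\big]\ge\operatorname{Var}_{\nu_n}(\Lambda_n).$$

Extend each $\nu_n$ to $A^\Gamma$, and take a weak limit $\nu$ along a subsequence. By (1), $|v_i|\le(\log m+\ell|t|\,\|\varphi\|_\infty)/\gamma$. So for each fixed $i$, the conditional probabilities of $y_{s_i}$ are bounded below uniformly in $n\ge i$. Hence $\nu$ has full support.

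The functions $\Lambda_n$ converge uniformly to the continuous function

$$\Lambda(y)=\sum_{s\in\Gamma}\frac1s\,\varphi(y_s,\dots,y_{\ell s}).$$

Let $a$ be the least index of a variable on which $\varphi$ depends. Only the term $s=1$ depends on $y_a$, so $\Lambda$ is nonconstant. Therefore

$$\Pi''(t)\ge\gamma\operatorname{Var}_\nu(\Lambda)>0.$$

The remaining assertions follow from Theorem 2 and the elementary properties of the Legendre transform. ∎

### Recovering the Peres–Solomyak formula

Take $\ell=2$, $A=\{0,1\}$ and $\varphi(a,b)=ab$. Then $s_iv_{i+1}$ depends only on the last digit, and (1) iterates the contraction

$$\xi_a\mapsto\tfrac12\log\sum_be^{2tab+\xi_b}.$$

Write its fixed point as $(\log\zeta_0,\log\zeta_1)$. Then

$$\zeta_0^2=\zeta_0+\zeta_1,\qquad\zeta_1^2=\zeta_0+e^{2t}\zeta_1,\qquad\Pi(t)=\log\zeta_0.$$

In the notation of [PS], put $p=\zeta_1/\zeta_0^2$ and $q=\zeta_0/\zeta_1^2$. Direct calculation gives

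$$p^2q=(1-p)^3,\qquad e^{2t}=\frac{(1-p)(1-q)}{pq},\qquad\theta:=\Pi'(t)=\frac{2p(1-q)}{1+p+q}.$$

Since $\zeta_0=1/(1-p)$, Theorem 3 yields

$$\dim_HE_\varphi(\theta)=-\log_2(1-p)-\frac\theta2\log_2\frac{(1-p)(1-q)}{pq},$$

which is the main formula of [PS].
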